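\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Fq}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Nm}{\operatorname{Nm}}

\title{On the exponent of the generalized Erd\H{o}s--Rogers function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f_{F,K_t}(n)$ be the largest order of an $F$-free induced subgraph that every $n$-vertex $K_t$-free graph must have, and let $m$ be the $1$-density of $F$. For every fixed graph $F$ with an edge, we prove that
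\[ f_{F,K_t}(n)=n^{m/t+O(t^{-2}\log t)}. \]
For bipartite $F$ and every $t\ge3$, we show that the exponent is $\Theta(1/(t/m+\log t))$, with absolute constants. For $t=4$, we improve both the upper and the lower exponent for every cycle of length at least four. In particular,
\[ \Omega\left(n^{8/21}\right)=f_{C_4,K_4}(n)\le n^{2/5}(\log n)^{O(1)}. \]
\end{abstract}

\section{Introduction}

Given graphs $F$ and $G$, write $\alpha_F(G)$ for the largest size of a vertex set of $G$ that spans no copy of $F$. Let $f_{F,H}(n)$ be the minimum of $\alpha_F(G)$ over the $H$-free graphs $G$ on $n$ vertices. When $F$ and $H$ are cliques, this is the function of Erd\H{o}s and Rogers~\cite{ER}. Brada\v{c}~\cite{Br} proved that $f_{K_2,K_t}(n)=n^{1/(t-1)+o(1)}$. Brada\v{c}, Janzer, and Sarkar~\cite{BJS} then proved that $f_{K_s,K_t}(n)\le n^{s/(2t-s)+o(1)}$, which together with a lower bound of Sudakov~\cite{Su} gives the exponent $s/(2t)+O_s(t^{-2})$.

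General graphs $F$ were considered by Balogh, Chen, and Luo~\cite{BCL} and by Mubayi and Verstra\"ete~\cite{MuV}. The main theorem of~\cite{BCL} states that if $\ex(b,F)=O(b^{1+\alpha})$ with $0\le\alpha<1/2$, then
\begin{equation}\label{eq:BCL}
f_{F,K_t}(n)=\tO\left(n^{\frac{1}{(1-\alpha)(t-2)+1}}\right)
\end{equation}
for $t\in\{3,4\}$, where $\tO$ hides a polylogarithmic factor. They obtained~\eqref{eq:BCL} for larger $t$ assuming that optimally pseudorandom $K_t$-free graphs exist, and Nenadov~\cite{Ne} sharpened their logarithmic factors. The case $t=3$ is now closed: Morris, Sahasrabudhe, and Verstra\"ete~\cite{MSV} showed that $f_{F,K_3}(n)=\Theta(\sqrt{n\log n})$ for every triangle-free $F$ with an edge. Gishboliner, Janzer, and Sudakov~\cite{GJS} proved that $f_{F,K_4}(n)=\tO(n^{(2v-3)/(4v-5)})$ for every triangle-free $F$ on $v$ vertices. They also proved that, for an absolute constant $C$ and every bipartite $F$,
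\begin{equation}\label{eq:GJS}
f_{F,K_t}(n)=O\left(n^{C/\log t}\right).
\end{equation}

Our first result shows that the parameter governing the problem for large $t$ is not the Tur\'an exponent but the \emph{$1$-density}
\[ m(F):=\max\left\{\frac{e(F')}{v(F')-1}: F'\subseteq F,\ v(F')\ge2\right\}. \]

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that the following holds for every graph $F$ with an edge and every $t\ge3$. Let $m:=m(F)$ and $\Lambda:=\log(2\min\{m,t\})$.
\begin{enumerate}
\item[(i)] If $t>3m+3$, then $f_{F,K_t}(n)=O\left(n^{\frac{m}{t-3m-3}}\right)$.
\item[(ii)] $f_{F,K_t}(n)=\Omega\left(n^{1/\nu}\right)$, where $\nu:=\frac tm+C\Lambda\log\left(2+\frac{t}{m\Lambda}\right)$.
\end{enumerate}
\end{theorem}
\noindent
Part (a) below is immediate. Part (b) follows from Theorem~\ref{thm:main}, the inequality $\log(2+x)\le1+x$, and~\eqref{eq:GJS}.

\begin{corollary}\label{cor:main}
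Let $F$ be a graph with an edge, let $t\ge3$, and let $n$ be large in terms of $F$ and $t$.
\begin{enumerate}
\item[(a)] $f_{F,K_t}(n)=n^{m(F)/t+O_F(t^{-2}\log t)}$.
\item[(b)] If $F$ is bipartite, then $f_{F,K_t}(n)=n^{\Theta\left(1/(t/m(F)+\log t)\right)}$, with absolute constants.
\end{enumerate}
\end{corollary}
\noindent
Suppose that $F$ contains a cycle, and let $F'$ attain $m(F)$. The deletion bound for $\ex(b,F')$ gives $\frac1{1-\alpha}\ge\frac{e(F')-1}{v(F')-2}>m(F)$. Hence, for every such $F$ and all large $t$, Theorem~\ref{thm:main} improves the exponent in~\eqref{eq:BCL}. It needs no hypothesis, and its leading term is best possible.

For $t=4$, the principal application of~\eqref{eq:BCL} is to even cycles, where it gives the exponent $\ell/(3\ell-4)$ for $C_\ell$ with $\ell\ge6$. For $C_4$, the exponent obtained in~\cite{BCL} is $5/11$. For odd $\ell$, the best known exponent is the smaller of $\frac{\ell+1}{3\ell-3}$~\cite{MuV} and $\frac{2\ell-3}{4\ell-5}$~\cite{GJS}. The lower exponent proved in~\cite{MuV} is $\frac13+\frac1{100(\ell-1)}$. We improve all of these.

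\begin{theorem}\label{thm:cycles}
For every $\ell\ge4$, we have $f_{C_\ell,K_4}(n)=\Omega\left(n^{\frac13+\frac1{6\ell-3}}\right)$ and $f_{C_\ell,K_4}(n)=\tO(n^{\beta_\ell})$, where
\[
\beta_4=\frac25,\qquad
\beta_\ell=\frac{\ell(\ell-2)}{3\ell^2-8\ell+3}\ \text{ for even }\ell\ge6,\qquad
\beta_\ell=\frac{\ell(\ell-2)}{3\ell^2-9\ell+5}\ \text{ for odd }\ell.
\]
\end{theorem}
\noindent
For long even cycles, the upper exponent drops from about $\frac13+\frac4{9\ell}$ to about $\frac13+\frac2{9\ell}$, while the lower exponent is now about $\frac13+\frac1{6\ell}$.

\begin{theorem}\label{thm:sub}
Let $F$ be obtained from a loopless multigraph by subdividing every edge once. If $m:=m(F)\ge3/2$, then $f_{F,K_4}(n)=\tO\left(n^{\frac m{m+2}}\right)$.
\end{theorem}
\noindent
This beats~\eqref{eq:BCL} whenever both apply. It gives the exponent $s/(2s+1)$ for $K_{2,s}$ with $s\ge3$, and $s/(2s+2)$ for the subdivision of $K_s$ with $s\ge6$.

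\begin{remark}
We do not determine the exact exponent for any new pair $(F,t)$, and for $t=4$ we do not improve~\eqref{eq:BCL} for every admissible $F$. We suspect that the exponent of $f_{C_\ell,K_4}(n)$ is $\frac m{m+2}=\frac{\ell}{3\ell-2}$. Our upper bound equals this value for $\ell=4$, and exceeds it by $O(\ell^{-2})$ for even $\ell\ge6$.
\end{remark}

Section~\ref{sec:cont} contains the tools common to all the constructions. We prove Theorem~\ref{thm:main}(i) in Section~\ref{sec:upper}, the upper bounds for $K_4$ in Section~\ref{sec:K4}, and the lower bounds in Section~\ref{sec:lower}.

\textbf{Notation.} We write $v:=v(F)$, $e:=e(F)$, $m:=m(F)\ge1$, and $\alpha(G):=\alpha_{K_2}(G)$. An \emph{embedding} is an injective homomorphism. Logarithms are natural. Implied constants may depend on $F$ and $t$ unless they are called absolute. Each construction has a large parameter $q$, taken from a sequence in which consecutive terms have bounded ratio. Since $f_{F,H}(n)$ is nondecreasing in $n$, this suffices for all $n$.

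\section{The Container Method}\label{sec:cont}

As in~\cite{MaV,JS,BCL,BJS}, we take a random induced subgraph of an algebraic graph and control its $F$-free sets by containers. We use the following form of the container theorem~\cite{BMS,ST}. Here $\Delta_j$ denotes the maximum number of hyperedges containing a given set of $j$ vertices.

\begin{lemma}[Corollary 2.8 in~\cite{JS}]\label{lem:cont}
Let $\cG$ be a nonempty $s$-uniform hypergraph on $N$ vertices, and let $p,\lambda>0$ be such that $pN$ and $N/\lambda$ are integers. Suppose that $\Delta_j(\cG)\le\lambda p^{j-1}e(\cG)/N$ for all $j\in[s]$. Then there are at most $N^{spN}$ sets, each of size at most $(1-2^{-s(s+1)}/\lambda)N$, such that every independent set of $\cG$ lies in one of them.
\end{lemma}

Let $G$ be a graph on $q^{O(1)}$ vertices. Call $U\subseteq V(G)$ \emph{$(F,k)$-rich} if there is a nonempty family $\cF$ of embeddings of $F$ in $G[U]$ such that, for every nonempty $I\subseteq V(F)$, every map $I\to U$ extends to
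\[ \tO\left(k^{|I|-1}\,|\cF|\,/\,|U|^{|I|}\right) \]
members of $\cF$. The hidden factor is a power of $\log q$, and it will always be uniform in $U$.

\begin{lemma}\label{lem:sample}
Let $q\le k\le u$, and suppose that every set of at least $u$ vertices of $G$ is $(F,k)$-rich. Keep each vertex independently with probability $\pi$. With probability $1-o(1)$, the resulting induced subgraph $G_0$ satisfies $\alpha_F(G_0)=\tO(k+\pi u)$.
\end{lemma}
\begin{proof}
If $|U|\ge u$, the images of the members of $\cF$ form a hypergraph on $U$ to which Lemma~\ref{lem:cont} applies with $p=\lceil k\rceil/|U|$ and some $\lambda=\tO(1)$. Start with $U=V(G)$, and apply the lemma again to every container of size at least $u$. After $\tO(1)$ rounds, we have at most $\exp(k')$ sets of size less than $u$, where $k\le k'=\tO(k)$, and every $F$-free set lies in one of them. Let $z:=6\pi u+4k'$. By the Chernoff bound, each container keeps at least $z$ vertices with probability at most $2^{-z}$. A union bound completes the proof.
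\end{proof}

For bipartite $F$, we blow up after sampling. This lets us use a larger $u$ without losing vertices. Let $G_0[b]$ be obtained by replacing each vertex of $G_0$ with an independent set of size $b$ and each edge with a complete bipartite graph. It has the same clique number as $G_0$. The next observation is similar to a lemma on lexicographic products in~\cite{GJS}.

\begin{lemma}\label{lem:blow}
If $F$ is bipartite, then $\alpha_F(G_0[b])\le b\,\alpha(G_0)+v\,\alpha_F(G_0)$.
\end{lemma}
\begin{proof}
Let $S$ be an $F$-free set in $G_0[b]$. The vertices of $G_0$ with a copy in $S$ form an $F$-free set. Those with at least $v$ copies in $S$ form an independent set, because $F\subseteq K_{v,v}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}(i)}\label{sec:upper}

We use an affine version of the first construction of Brada\v{c}~\cite{Br}. The regularization and the greedy embedding follow the approach taken for cliques in~\cite{BJS}. The additional ingredient is Claim~\ref{cla:order}.

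Let $q$ be prime, $d:=t-2$, and $D:=\lceil2m\rceil$. The vertices of $G$ are the pairs $(a,b)$ of nonzero vectors in $\Fq_q^d$ with $a\cdot b\ne1$, so there are $\Theta(q^{2d})$ of them. Order them arbitrarily, and join $(a,b)$ to a later vertex $(a',b')$ if $a\cdot b'=1$. If $(a_1,b_1)<\dots<(a_t,b_t)$ formed a clique, the matrix $(a_i\cdot b_j-1)_{i,j}$ would be triangular with nonzero diagonal. Its rank is at most $d+1<t$, so $G$ is $K_t$-free.

\begin{lemma}\label{lem:richgen}
Every $U\subseteq V(G)$ with $|U|\ge u:=q^{d+2D-1}(\log q)^7$ is $(F,q^m)$-rich.
\end{lemma}
\begin{proof}
Regard $U$ as the edge set of a bipartite graph, and classify each $(a,b)\in U$ by the dyadic sizes of the degrees of $a$ and $b$. We find $U'\subseteq U$ of size $\Omega(|U|/(\log q)^2)$ and numbers $D_1,D_2$ such that, for all $(a,b)\in U'$, these degrees lie in $(D_1/2,D_1]$ and $(D_2/2,D_2]$, respectively. Then $|U'|\le(2|U|/D_1)(2|U|/D_2)$, so
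\begin{equation}\label{eq:D1D2}
D_1D_2=O\left(|U|(\log q)^2\right).
\end{equation}
Choose $U_1,\dots,U_v\subseteq U'$ of size $w:=\lfloor|U'|/v\rfloor$ such that all of $U_i$ precedes all of $U_{i+1}$.

\begin{claim}\label{cla:mix}
Let $i\ne j$, and let $S\subseteq U_j$ satisfy $|S|\ge(2q)^{1-D}w$. Then all but $O(q^{d+D}(\log q)^4)$ vertices of $U_i$ have between $|S|/(2q)$ and $2|S|/q$ neighbors in $S$.
\end{claim}
\begin{proof}
Assume that $i<j$, the other case being symmetric. For a uniformly random $a\in\Fq_q^d$, let $Z$ count the $(a',b')\in S$ with $a\cdot b'=1$. For distinct nonzero $b',b''$, the events $a\cdot b'=1$ and $a\cdot b''=1$ are independent or disjoint. Hence, $Z$ has mean $|S|/q$ and variance at most $D_2|S|/q$. By Chebyshev's inequality, at most $4q^{d+1}D_2/|S|$ vectors $a$ give $|Z-|S|/q|>|S|/(2q)$. Each of them occurs in at most $D_1$ vertices of $U_i$. Now apply~\eqref{eq:D1D2}.
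\end{proof}

Every subgraph of $F$ has average degree less than $2m$. So we may label $V(F)$ by $[v]$ such that each vertex has at most $D-1$ earlier neighbors. Call $(x_1,\dots,x_i)\in U_1\times\dots\times U_i$ \emph{good} if it is an embedding of $F[[i]]$ with the following property. For every $j\in[v]$ and every $J\subseteq N_F(j)\cap[i]$ with $|J|\le D$, the number of common neighbors of $\{x_h:h\in J\}$ in $U_j$ lies between $(2q)^{-|J|}w$ and $(2/q)^{|J|}w$.

Let $(x_1,\dots,x_i)$ be good, where $0\le i<v$, and let $b\le D-1$ be the number of earlier neighbors of $i+1$. At least $(2q)^{-b}w=\Omega(q^{d+D}(\log q)^5)$ vertices of $U_{i+1}$ extend the embedding. We apply Claim~\ref{cla:mix} to the $O(1)$ relevant common neighborhoods with $|J|\le D-1$, and see that at least half of these extensions are good. Thus the family $\cF$ of good $v$-tuples has size $\Omega(q^{-e}w^v)$.

Fix a nonempty $I\subseteq[v]$. Given an ordering of $[v]\setminus I$, let $b_j$ be the number of neighbors of $j$ that lie in $I$ or precede $j$ in this ordering.

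\begin{claim}\label{cla:order}
Some ordering satisfies $\sum_{j\notin I}\min\{b_j,D\}\ge e-m(|I|-1)$.
\end{claim}
\begin{proof}
Repeatedly delete from $F$ a vertex outside $I$ whose current degree is at most $D$, and let $J\supseteq I$ be the set that remains. Put the deleted vertices last, in reverse order of deletion. They contribute exactly $e-e(F[J])\ge e-m(|J|-1)$. Order $J\setminus I$ at random. For $j\in J\setminus I$, fix $D$ of its neighbors in $J$. Each is counted by $b_j$ with probability at least $1/2$, so $\E\min\{b_j,D\}\ge D/2\ge m$. The expected sum is therefore at least $e-m(|J|-1)+m|J\setminus I|=e-m(|I|-1)$.
\end{proof}

To extend a given map on $I$ to a member of $\cF$, we place the other vertices in this order. By goodness, vertex $j$ has at most $(2/q)^{\min\{b_j,D\}}w$ possible images. So the number of extensions is
\[ O\left(q^{-e+m(|I|-1)}w^{v-|I|}\right)=\tO\left(q^{m(|I|-1)}|\cF|/|U|^{|I|}\right).\qedhere \]
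\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Since $2D<4m+2$, we have $m+t-1-2D>t-3m-3>0$. Apply Lemma~\ref{lem:sample} with $k=q^m$ and $\pi=k/u$. We obtain a $K_t$-free graph $G_0$ on $\Theta(q^{m+t-1-2D}/(\log q)^7)$ vertices with $\alpha_F(G_0)=\tO(q^m)$. The strict inequality above absorbs the logarithmic factors.
\end{proof}

\section{Upper Bounds for $K_4$-free Graphs}\label{sec:K4}

\subsection{The four-cycle}

We use the graph of Mattheus and Verstra\"ete~\cite{MaV} in its dual form. Let $q$ be an odd prime. For $z\in\Fq_{q^2}$, write $\bar z:=z^q$ and $\Nm(z):=z\bar z$. Equip $\Fq_{q^2}^3$ with the form $\langle x,y\rangle:=\sum_i x_i\bar y_i$. Let $X$ be the set of non-isotropic points of $\mathrm{PG}(2,q^2)$, each represented by a vector with $\langle x,x\rangle=1$. A \emph{tangent} is a line $P^\perp$ with $P$ isotropic. Distinct $x,y\in X$ lie on a common tangent exactly when the form is degenerate on their span, that is, when $\Nm\langle x,y\rangle=1$.

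We need the following facts~\cite{MaV,ON}. We have $|X|=q^4-q^3+q^2$, there are $q^3+1$ tangents, and each point of $X$ lies on $q+1$ of them. If four points of $X$ are pairwise joined by tangents, then three of them lie on one tangent.

For a tangent $L$ and $y\in X\setminus L$, let $O_L(y)$ be the set of points of $X\cap L$ joined to $y$ by a tangent. We call this set a \emph{circle on $L$}.

\begin{lemma}\label{lem:circle}
\begin{enumerate}
\item[(a)] Distinct circles on a tangent share at most two points.
\item[(b)] If $x,y,y'\in X$ are distinct, then at most two tangents $L$ through $x$ satisfy $y,y'\notin L$ and $O_L(y)=O_L(y')$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $c\in\Fq_{q^2}$ and $r\in\Fq_q^*$, the equation $\Nm(z-c)=r$ has $q+1$ solutions. Two such equations with different $(c,r)$ have at most two common solutions. Indeed, their difference is either inconsistent or defines an $\Fq_q$-line, and on a line the norm is a polynomial of degree two.

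Write $L=P^\perp$ and fix $x\in X\cap L$. The points of $X\cap L$ are $x+zP$ with $z\in\Fq_{q^2}$, and $O_L(y)$ is given by $\Nm(\langle x,y\rangle+z\langle P,y\rangle)=1$. This is an equation of the above kind, with $x+cP\in y^\perp$ and $r=1/\Nm\langle P,y\rangle$. This proves (a).

If $O_L(y)=O_L(y')$, then $L$ passes through the point $y^\perp\cap y'^\perp$, and $\Nm\langle P,y\rangle=\Nm\langle P,y'\rangle$. If that point is not $x$, then $L$ is determined. Otherwise, $y,y'\in x^\perp$. Take an orthonormal basis $y,y_2$ of $x^\perp$, and write $y'=ay+by_2$ with $b\ne0$. Since $P\in x^\perp$, we may write $P=y+\omega y_2$. Then
\[ \Nm(\omega)=-1\qquad\text{and}\qquad\Nm(\bar a+\omega\bar b)=1. \]
These equations have the same center only if $a=0$. In that case, $\Nm(b)=1$ and they are inconsistent, as $q$ is odd. So there are at most two choices for $\omega$.
\end{proof}

On each tangent, independently, color each point of $X$ red or blue at random, and join the red points to the blue points. By the facts above, the resulting graph $G$ is $K_4$-free. For $U\subseteq X$, let $M_L(U)$ be the size of the smaller color class of $U\cap L$. If we prescribe a color for each tangent, the number of incidences between $U$ and the tangents that receive the prescribed color has distribution $\mathrm{Bin}((q+1)|U|,1/2)$. Hence,
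\[ \mathbb{P}\Big(\sum_LM_L(U)<q|U|/10\Big)\le2^{q^3+1}\exp(-q|U|/8). \]
By a union bound, we can fix $G$ such that $\sum_LM_L(U)\ge q|U|/10$ whenever $|U|\ge q^2\log q$.

\begin{lemma}\label{lem:richC4}
Every $U\subseteq X$ with $|U|\ge q^2\log q$ is $(K_2,q)$-rich. If $|U|\ge q^{7/3}(\log q)^3$, then $U$ is $(C_4,q^{4/3})$-rich.
\end{lemma}
\begin{proof}
Let $\gamma:=\lfloor|U|/(40q^2)\rfloor$, so $|U|=\Theta(q^2\gamma)$. On each tangent $L$, choose $\lfloor M_L(U)/\gamma\rfloor$ vertex-disjoint copies of $K_{\gamma,\gamma}$ in $G[U\cap L]$. Their union $G'$ has at least $q\gamma|U|/20=\Omega(q^3\gamma^2)$ edges. Each vertex has at most $\gamma$ neighbors in $G'$ on each tangent through it, so the maximum degree is at most $(q+1)\gamma$. The edges of $G'$ therefore witness the first assertion.

Now assume that $\gamma=\Omega(q^{1/3}(\log q)^3)$. Let $c(x,y)$ be the number of common neighbors of $x$ and $y$ in $G'$, and let $\theta:=q^{2/3}\gamma(\log q)^2$.

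\begin{claim}\label{cla:heavy}
For every $x\in U$, we have $\sum_{y\ne x,\ c(x,y)>\theta}c(x,y)^2=o(q^2\gamma^3)$.
\end{claim}
\begin{proof}
Let $L$ range over the tangents through $x$, and put $S_L:=N_{G'}(x)\cap L$, so $|S_L|\le\gamma$. For $y\ne x$, we have
\[ c(x,y)\le\gamma+\sum_{L\not\ni y}|S_L\cap O_L(y)|. \]
The term $\gamma$ and the summands that are at most $3$ contribute $o(\theta)$ in total. Suppose that $w<c(x,y)\le2w$, where $w=2^i\theta$ with $i\ge0$. By pigeonhole, there is a power of two $a$ with $4\le a\le\gamma$ such that at least $r:=\lceil w/(100a\log q)\rceil$ tangents satisfy $|S_L\cap O_L(y)|\ge a$.

Fix $w$ and $a$, and let $T$ be the set of these $y$. We may assume that $T\ne\varnothing$, so $r\le q+1$. Let $Z$ be the number of circles, on any tangent $L$ through $x$, that contain at least $a$ points of $S_L$. By Lemma~\ref{lem:circle}(a),
\[ Z\le(q+1)\binom\gamma3\Big/\binom a3=O\left(qr^3\Big(\frac{\gamma\log q}w\Big)^3\right)=o(r^2), \]
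where the last step uses $w\ge\theta$ and $r\le q+1$. Assign to each $y\in T$ exactly $r$ of its circles $O_L(y)$ that are counted by $Z$. By Lemma~\ref{lem:circle}(b), two members of $T$ share at most two circles. The Cauchy--Schwarz inequality gives $(r|T|)^2/Z\le r|T|+2|T|^2$, and hence
\[ |T|\le2Z/r=O\left((q\gamma\log q/w)^3\right). \]
Summing $4w^2|T|$ over $w$ and $a$, we get $O(q^3\gamma^3(\log q)^4/\theta)=O(q^{7/3}\gamma^2(\log q)^2)=o(q^2\gamma^3)$.
\end{proof}

Call a $4$-cycle of $G'$ \emph{light} if both of its opposite pairs have $c(x,y)\le\theta$. By Claim~\ref{cla:heavy}, only $o(q^4\gamma^4)$ cycles are not light. A subgraph with at least half of the edges of $G'$ has average degree $\Omega(q\gamma)$, and $(q\gamma)^2/|U|\to\infty$. By convexity, such a subgraph contains $\Omega(q^4\gamma^4)$ four-cycles, and hence $\Omega(q^4\gamma^4)$ light ones.

Take a maximal family $\cF$ of light cycles that uses each vertex at most $q^2\gamma^3$ times and each edge at most $\lceil q^{4/3}\gamma^2\rceil$ times. Suppose that $|\cF|\le\varepsilon q^4\gamma^4$ for a small constant $\varepsilon>0$. Then at most $4\varepsilon q^2\gamma$ vertices and at most $4\varepsilon q^{8/3}\gamma^2$ edges have reached their limit. Deleting them leaves at least half of the edges of $G'$, and so leaves a light cycle outside $\cF$. This contradicts maximality.

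Thus $|\cF|=\Omega(q^4\gamma^4)$. For $k=q^{4/3}$ and $|I|=1,2,3,4$, richness requires at most
\[ \tO(q^2\gamma^3),\qquad\tO(q^{4/3}\gamma^2),\qquad\tO(q^{2/3}\gamma),\qquad\tO(1) \]
extensions, respectively. Vertices and adjacent pairs satisfy this by the choice of $\cF$. By lightness, an opposite pair has at most $\theta^2$ extensions, and a triple has at most $\theta$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:cycles} for $\ell=4$]
Apply Lemma~\ref{lem:sample} with $\pi=1/q$ to both $K_2$ and $C_4$. We get a $K_4$-free graph $G_0$ on $\Theta(q^3)$ vertices with $\alpha(G_0)=\tO(q)$ and $\alpha_{C_4}(G_0)=\tO(q^{4/3})$. By Lemma~\ref{lem:blow}, the graph $G_0[\lceil q^{1/3}\rceil]$ has $\Theta(q^{10/3})$ vertices, and its $C_4$-free sets have size $\tO(q^{4/3})$.
\end{proof}

\subsection{Longer cycles and subdivisions}

Here we use the following construction of Han, Ihringer, and Van Maldeghem.

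\begin{theorem}[\cite{HIV}]\label{thm:HIV}
For every prime power $q\equiv2\pmod3$, there is a $K_4$-free $d$-regular graph $G$ on $q^5$ vertices with $d=\Theta(q^4)$, all of whose eigenvalues except the largest have absolute value at most $\lambda=O(q^2)$.
\end{theorem}

We take $q$ to be an odd power of $2$, and put $p:=d/q^5=\Theta(1/q)$. Let $\sigma\ge0$, and let $U$ be a set of at least $q^{3+\sigma}\log q$ vertices. By the expander mixing lemma, after deleting $o(|U|)$ vertices, we may assume that $G[U]$ has maximum degree at most $2p|U|$ and has $\Omega(p|U|^2)$ edges. The deletion does not affect richness. Taking $\sigma=0$, we see that every set of at least $q^3\log q$ vertices is $(K_2,q)$-rich.

Give $U$ the uniform probability measure, and multiply kernels by $(AB)(x,y):=\E_zA(x,z)B(z,y)$. All powers of kernels refer to this product. Let $W(x,y)$ be $1/p$ on edges and $0$ elsewhere, let $J$ be the constant kernel $1$, and put $R:=W-J$. The operator norm of $R$ is at most $\rho:=\lambda/(p|U|)=o(q^{-\sigma})$. Since $\E_yR(x,y)^2=O(q)$, for every $x$ and every fixed $s\ge1$ we have
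\begin{equation}\label{eq:L2}
\E_y\left(R^s(x,y)\right)^2=O(q\rho^{2s-2}).
\end{equation}
Moreover, $W^s-R^s=\sum_{a=0}^{s-1}W^aJR^{s-1-a}$, and the rows of $W$ and $|R|$ have average at most $3$. Hence,
\begin{equation}\label{eq:point}
W^s(x,y)=R^s(x,y)+O(1)\quad\text{for all }x,y.
\end{equation}
The number of walks of length $s$ from $x$ to $y$ in $G[U]$ is $p^s|U|^{s-1}W^s(x,y)$.

\begin{lemma}\label{lem:richcyc}
If $F=C_\ell$ with $\ell\ge4$ and $\sigma=1/(\ell-2)$, then $U$ is $(F,q^m)$-rich.
\end{lemma}
\begin{proof}
Here $m=\ell/(\ell-1)$ and $q\rho^{\ell-2}=o(1)$. One eigenvalue of $W$ is $1+O(\rho)$. The others have absolute value at most $\rho$, and their squares sum to $O(q)$. So $\operatorname{tr}W^\ell=1+o(1)$, and there are $(1+o(1))(p|U|)^\ell$ closed walks of length $\ell$.

For $1\le s<\ell$, put $w_s:=\max\{0,1-2\sigma(s-1)\}$ and $B_s:=q^{w_s}\log q$. Let $Y_s$ be the set of pairs with $W^s(x,y)>B_s$. By~\eqref{eq:L2} and~\eqref{eq:point}, we have $\|W^s\|_2^2=O(q^{w_s})$, and $W^s\le2|R^s|$ on $Y_s$. Therefore,
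\[
\E_{x,y}\left[\one_{Y_s}W^s(x,y)W^{\ell-s}(x,y)\right]\le O\left(\|W^s\|_2^2/B_s\right)+2\|R^s\|_2\|R^{\ell-s}\|_2=o(1).
\]
So almost all closed walks $(x_i)_{i\in\mathbb Z_\ell}$ satisfy $(x_i,x_{i+s})\notin Y_s$ for all $i$ and $s$. Those among them with $x_i=x_{i+s}$ form a proportion $O(B_sB_{\ell-s}/|U|)=o(1)$. Let $\cF$ consist of the remaining ones, which are embeddings.

A single vertex $x$ has $O(|\cF|/|U|)$ extensions, because $W^\ell(x,x)=O(1+q\rho^{\ell-2})=O(1)$. A set of $j\ge2$ positions cuts the cycle into arcs of lengths $s_1,\dots,s_j$, and each map on it has at most $p^\ell|U|^{\ell-j}\prod_iB_{s_i}$ extensions. It remains to check that $\sum_iw_{s_i}\le m(j-1)$. If some $w_{s_i}$ vanishes, the sum is at most $j-1$. Otherwise, it equals
\[ j-\frac{2(\ell-j)}{\ell-2}\le j-\frac{\ell-j}{\ell-1}=m(j-1).\qedhere \]
\end{proof}

\begin{lemma}\label{lem:richsub}
If $F$ is as in Theorem~\ref{thm:sub} and $\sigma=1/2$, then $U$ is $(F,q^m)$-rich.
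\end{lemma}
\begin{proof}
Let $A$ be the set of original vertices of $F$ and $B$ the set of subdividing vertices. As $F$ is $2$-degenerate, $m\le2$. By~\eqref{eq:L2}, we have $\|W^2-J\|_2\le2\rho+\|R^2\|_2=o(1)$. So almost all maps $A\to U$ are injective and have $1/2\le W^2\le2$ on all pairs. These maps extend to $\Omega(p^e|U|^v)$ embeddings of $F$.

Discard an embedding if two vertices of $B$ with a common neighbor in $F$ are mapped to a pair $(y,y')$ with $W^2(y,y')>2$. Two such vertices have one or two common neighbors in $F$. Summing first over the images of the rest of $B$ and then over the images of $A$, we see that the number of discarded embeddings is
\[ O(p^e|U|^v)\cdot\E_{y,y'}\left[\one_{W^2(y,y')>2}\left(W^2(y,y')\right)^2\right]=o(p^e|U|^v). \]
Let $\cF$ be the remaining family. In each of its members, two vertices with a common neighbor in $F$ are mapped to a pair with at most $2p^2|U|$ common neighbors in $U$.

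Given a map on $I\ne\varnothing$, repeatedly add a vertex having at least two neighbors in the current set, until we reach a set $I'$ that cannot be enlarged. Each added vertex has $O(p^2|U|)$ possible images. Next place $A\setminus I'$, whose vertices have at most one neighbor in $I'$, and finally place $B\setminus I'$. In these last two stages, each edge outside $F[I']$ contributes a factor $O(p)$. So there are $O(p^z|U|^{v-|I|})$ extensions, where
\[ z=2|I'\setminus I|+e-e(F[I'])\ge e-m(|I|-1).\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sub} and of the remaining upper bounds in Theorem~\ref{thm:cycles}]
Take $\sigma$ from Lemma~\ref{lem:richcyc} or Lemma~\ref{lem:richsub}, and apply Lemma~\ref{lem:sample} with $\pi=q^{m-3-\sigma}$ to both $K_2$ and $F$. We get a $K_4$-free graph $G_0$ with
\[ v(G_0)=\Theta(q^{2+m-\sigma}),\qquad\alpha(G_0)=\tO(q+q^{m-\sigma}),\qquad\alpha_F(G_0)=\tO(q^m). \]
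For odd cycles, this gives the exponent $m/(2+m-\sigma)=\beta_\ell$. For bipartite $F$, blow up $G_0$ by the factor $\lceil q^{\min\{m-1,\sigma\}}\rceil$. By Lemma~\ref{lem:blow}, the $F$-free sets still have size $\tO(q^m)$. For even $\ell\ge6$, we have $m-1<\sigma$, and the exponent is $m/(1+2m-\sigma)=\beta_\ell$. In Theorem~\ref{thm:sub}, we have $m-1\ge\sigma$, and the exponent is $m/(m+2)$.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

Our arguments are forms of dependent random choice, which Sudakov~\cite{Su} applied to this problem for cliques. Let $\tau(H)$ be the probability that a random map $V(H)\to V(G)$ is a homomorphism.

\begin{lemma}\label{lem:super}
If $G$ has $n\ge2M$ vertices and every $M$ of them span a copy of $H$, then $\tau(H)\ge2^{-v(H)}M^{1-v(H)}$.
\end{lemma}
\begin{proof}
Every set of $2M$ vertices spans at least $M$ copies of $H$, since otherwise we could delete a vertex from each copy. A given copy lies in a random such set with probability at most $(2M/n)^{v(H)}$.
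\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:cycles}]
Let $G$ be $K_4$-free on $n$ vertices, and let $k:=\alpha_{C_\ell}(G)+1$. We may assume that $n\ge2k$. Write $\tau:=\tau(C_4)$. Expressing cycle densities as power sums of eigenvalues and using Lemma~\ref{lem:super}, we get
\[ \tau\ge\tau(C_\ell)^{4/\ell}=\Omega(k^{-4+4/\ell})\qquad\text{and}\qquad\tau(K_2)\le\tau^{1/4}. \]
We count the quadruples $(x,x',y,y')$ in which $yy'$ is an edge and both $x$ and $x'$ are common neighbors of $y$ and $y'$. The common neighborhood of an edge is independent, so there are at most $\tau^{1/4}n^2k^2$ of them. On the other hand, if $x$ and $x'$ have $c\ge2k$ common neighbors, then Lemma~\ref{lem:super} gives at least $c^2/(4k)$ choices for $(y,y')$. The sum of $c^2$ over all $(x,x')$ is $\tau n^4$, so
\[ \frac{\tau n^4-4k^2n^2}{4k}\le\tau^{1/4}n^2k^2. \]
Thus $n^2\le8k^2/\tau$ or $n^2\le8k^3/\tau^{3/4}$. In both cases, $n^2=O(k^{6-3/\ell})$, and so $k=\Omega(n^{2\ell/(6\ell-3)})$.
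\end{proof}

For Theorem~\ref{thm:main}(ii), call a graph \emph{$k$-full} if every $k$ of its vertices span a copy of $F$. Induced subgraphs inherit this property. For a tuple $x$ of vertices in an $n$-vertex graph, let $\delta(x)n$ be its number of common neighbors. Put
\[ \mu_{r,s}:=\tau(K_{r,s})=\E_{x\in V^r}\,\delta(x)^s, \]
which is symmetric in $r$ and $s$. The next lemma is a variant of a sampling lemma in~\cite{GJS}.

\begin{lemma}\label{lem:pop}
For every $k$-full graph on $n\ge2k$ vertices, there is an integer $1\le j\le2m$ such that $\mu_{r,j}=\Omega(k^{-j-jr/m})$ for every fixed $r\ge1$.
\end{lemma}
\begin{proof}
Passing to a subgraph of $F$, we may assume that $e=m(v-1)$. Order $V(F)$ such that each vertex has at most $2m$ earlier neighbors. Let $c>0$ be a small constant. For $1\le j\le2m$, call a tuple $x$ of $j$ distinct vertices \emph{popular} if $\delta(x)\ge ck^{-j/m}$. It suffices to find $j$ for which there are at least $ck^{1-j}n^j$ popular $j$-tuples. Suppose that there is no such $j$.

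Placing the vertices in order, we see that at most $ck^{-e/m}n^v=ck^{1-v}n^v$ embeddings of $F$ have no popular tuple in their image. In expectation, a random set of $2k$ vertices contains at most $ck(2^v+\sum_{j\le2m}2^j)<k$ such embeddings and popular tuples altogether. Deleting a vertex from each leaves an $F$-free set of at least $k$ vertices, a contradiction.
\end{proof}

Say that $h\ge1$ is \emph{$s$-forcing} if, for all large $k$, every $k$-full graph on at least $k^h$ vertices contains $K_s$. Clearly, $1$ is $1$-forcing.

\begin{lemma}\label{lem:drc}
Let $h$ be $s$-forcing and let $k$ be large. In a $k$-full graph, let $\cX$ be a nonempty set of $r$-tuples, each with at least $k^{h+1}$ common neighbors. Then some $s$-clique $K$ satisfies
\[ \delta(K)^r=\Omega\left(k^{-(s-1)h}\,\E_{x\in V^r}\left[\one_\cX(x)\delta(x)^s\right]\right). \]
\end{lemma}
\begin{proof}
Choose $x\in V^r$ and $y\in V^s$ at random. Consider the event that $y$ is a clique in the common neighborhood of $x$. Its probability is at most $\max_K\delta(K)^r$. By Lemma~\ref{lem:super}, applied in the common neighborhood of each $x\in\cX$, its probability is at least the right-hand side.
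\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
It suffices to find a $t$-forcing number that is at most $\nu$. Indeed, every graph $G$ is $k$-full for $k=\alpha_F(G)+1$, and by Ramsey's theorem $k\to\infty$ as $n\to\infty$ if $G$ is $K_t$-free. Let $D:=\lceil2m\rceil\le3m$. Below, $k$ is large, and $j$ is given by Lemma~\ref{lem:pop}.

\begin{claim}\label{cla:double}
For each $s\le D$, some number $O(\log2s)$ is $s$-forcing, with an absolute implied constant.
\end{claim}
\begin{proof}
We first show that if $h$ is $s$-forcing, then $h':=h+6+s(h+4)/D$ is $2s$-forcing. Take a $k$-full graph on at least $k^{h'}$ vertices. By Jensen's inequality,
\[ \mu_{D,D}\ge\mu_{D,j}^{D/j}=\Omega(k^{-D-D^2/m})=\Omega(k^{-4D}). \]
Let $\cX$ be the set of $D$-tuples with $\delta(x)^D\ge\mu_{D,D}/2$. They form a proportion at least $\mu_{D,D}/2$ of all $D$-tuples, and each has $\delta(x)=\Omega(k^{-4})$. Lemma~\ref{lem:drc} gives an $s$-clique $K$ with $\delta(K)\ge k^{-4-s(h+4)/D}$, where a spare factor $k^h$ has absorbed the constants. The common neighborhood of $K$ has at least $k^h$ vertices, so it contains another $K_s$.

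Starting from $h_0=1$, we obtain $2^i$-forcing numbers $h_i$ with $h_{i+1}+4=(h_i+4)(1+2^i/D)+6$. If $2^i\le2D$, then $\prod_{a<i}(1+2^a/D)\le\exp(2)$, and so $h_i\le\exp(2)(5+6i)$.
\end{proof}

If $t\le D$, then $\log2t=O(\Lambda)$ and we are done. Otherwise, there is an absolute constant $C_0\ge2$ such that $H:=C_0\Lambda$ is $D$-forcing.

\begin{claim}\label{cla:step}
Let $h\ge10H$ be fixed. Every $k$-full graph on at least $k^h$ vertices has, for some $1\le j\le2m$, a $j$-clique with at least $k^{h-\xi}$ common neighbors, where $\xi:=\frac jm\left(1+\frac{4H}h\right)$.
\end{claim}
\begin{proof}
Let $r:=\lfloor m(h-H-3)\rfloor\ge mh/2$, and let $\cX$ be the set of $r$-tuples with $\delta(x)^j\ge\mu_{r,j}/2$. These tuples contribute at least half of $\mu_{r,j}$. By Lemma~\ref{lem:pop}, each has $\Omega(k^{h-1-r/m})=\Omega(k^{H+2})$ common neighbors. Lemma~\ref{lem:drc} gives a $j$-clique $K$ with $\delta(K)^r\ge k^{-jH-j-jr/m}$. Finally, $(H+1)/r\le4H/(mh)$.
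\end{proof}

Let $\nu_0:=t/m+100H\log(2+t/(mH))$, which is at most $\nu$ if $C=100C_0$. Start with a $k$-full graph on at least $k^{\nu_0}$ vertices and $h=\nu_0$. While $h\ge10H$, apply Claim~\ref{cla:step}, pass to the common neighborhood of the clique, and replace $h$ by $h-\xi$. Since $1/m\le\xi<3$, the process stops after boundedly many steps, with $7H\le h<10H$. The cliques found are completely joined to each other, and at each step
\[ \frac jm\ge\xi\left(1-\frac{4H}h\right)\ge\int_{h-\xi}^h\left(1-\frac{4H}y\right)dy. \]
Their union is therefore a clique of size at least
\[ m\int_{10H}^{\nu_0}\left(1-\frac{4H}y\right)dy=m\left(\nu_0-10H-4H\log\frac{\nu_0}{10H}\right)\ge t. \]
The last inequality uses $\nu_0/(10H)\le10(2+t/(mH))$. Hence, $\nu_0$ is $t$-forcing.
\end{proof}

\end{document}
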